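\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spikes bound by a uniform magnetic field]{On spikes bound by a uniform magnetic field for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semiclassical standing waves of the three dimensional Schr\"odinger equation with a power nonlinearity of exponent $p\in(1,5)$, constant potentials and a uniform magnetic field $B$. A single spike can sit anywhere, but we show that $B$ dictates the mutual position of several spikes. Two spikes coexist if and only if $p<3$ and the segment joining them is orthogonal to $B$ and has an explicit length $d_p$. A regular polygon orthogonal to $B$ carries spikes if and only if its side is at most $d_p$, where $d_p=\infty$ for $p\ge3$. For $p\geq3$, three spikes must form such a polygon. For a fixed small Planck constant we deduce that a least energy odd solution exists exactly when $p<3$, and that for $p\geq 3$ there are infinitely many geometrically distinct standing waves of bounded energy.
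\end{abstract}

\maketitle

\section{Introduction}

The standing waves $e^{-iEt/\hbar}v(x)$ of a focusing Schr\"odinger equation in a magnetic field $B=\operatorname{curl}A$ are governed by
\begin{equation}\label{general}
\big(\tfrac{\hbar}{i}\nabla-A(x)\big)^2v+V(x)v=K(x)|v|^{p-1}v,\qquad x\in\R^3,\quad 1<p<5.
\end{equation}
As $\hbar\to0$, solutions with energy of order $\hbar^3$ break up into spikes of width $\hbar$, and the basic problem is to say where the spikes lie. For $A=0$ the answer is given by the critical points of a ground energy function built from $V$ and $K$ (see \cite{fw,wz}). For $A\neq0$, solutions with one or several spikes at such points were constructed in \cite{ku,cs,bdp,cjs}. Secchi and Squassina \cite{ss} asked whether $A$ can influence the location, and found that the necessary condition for a ground state spike does not involve $A$. Later the field was shown to matter when it grows like $1/\hbar$ \cite{dv}, for solutions of much larger energy that concentrate on circles \cite{bcn}, and when the potentials are constant and $|B|$ is not \cite{wazh}. In all these results, concentration is pinned by an inhomogeneity of the data.

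Here we treat the homogeneous problem, going back to Esteban and Lions \cite{el}, in which $V>0$, $K>0$ and $B\ne0$ are constant. None of the above criteria gives information in this case. Measuring lengths in units of $\sqrt V/|B|$ and setting $\eps=\hbar|B|/V$, we reduce \eqref{general} to
\begin{equation}\label{problem}\tag{$S_\eps$}
\big(\tfrac{\eps}{i}\nabla-A(x)\big)^2v+v=|v|^{p-1}v,\qquad A(x)=\tfrac12(-x_2,x_1,0).
\end{equation}
We prove that the field alone binds spikes at \emph{macroscopic} distances, and we give necessary and sufficient conditions on their position. Let
$$
\sigma(d)=\int_0^d\sqrt{1+r^2/4}\,dr .
$$
For $p<3$ let $d_p$ be the unique positive root of
\begin{equation}\label{dp}
\sigma(d)=(p+1)\,\sigma(d/2),
\end{equation}
and put $d_p=\infty$ for $p\geq3$. According to Theorem~\ref{main}, two ground state spikes can concentrate at two distinct points exactly when the segment joining them is orthogonal to $B$ and has length $d_p$. The vertices of a regular polygon orthogonal to $B$ can carry spikes exactly when the side is at most $d_p$. If $p\ge3$, these are the only configurations of three spikes. Configurations of any number of spikes obey the balance law \eqref{balance}.

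The cubic exponent is a threshold also when $\eps$ is small and fixed. If $p<3$, there is an odd solution with less than twice the ground state energy, which cannot happen for $B=0$ (cf.\ \cite{weth}). If $p\ge3$, no such solution exists, but three spikes bind at arbitrarily large distances, and the critical values accumulate at three times the ground state energy. Infinitely many solutions were already found in \cite{el}; the new point is that the energy stays bounded.

These facts come from two competing interactions. A spike has a tail $e^{-S/\eps}$, with $S$ as in \eqref{defS}. Two spikes in relative position $Z$ are coupled by tunnelling, with strength $e^{-S(Z)/\eps}$ and a sign that depends on their phases. This is far smaller than the overlap of their moduli, because the relative phase oscillates. The nonlinear term at the midpoint survives the oscillation, and produces an attraction of strength $e^{-(p+1)S(Z/2)/\eps}$ whatever the phases are. Across the field, $S$ passes from linear to quadratic growth. So the attraction prevails at long range precisely when $p<3$.

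We rely on the description of the ground state by Bonheure, Nys and Van Schaftingen \cite{bnv}, and on the reduction method that originates in \cite{fw}. Polygons of spikes and balance conditions without magnetic field appear in \cite{wy,ampw}. For the \emph{linear} equation with prescribed radial wells, the size of magnetic tunnelling was studied in \cite{fsw,morin}, and its modulation by the flux through a triangle of wells in \cite{hks}. To our knowledge, the binding of free spikes by this modulation, the competing attraction and the length $d_p$ are new.

\medskip
\begin{center}\textbf{Notations}\end{center}
\begin{enumerate}
\item We write $x=(x',x_3)$ and $x\wedge y=x_1y_2-x_2y_1=2A(x)\cdot y$. \emph{Horizontal} means orthogonal to $B=(0,0,1)$.
\item $q=p+1$, $f(u)=|u|^{p-1}u$, $F(u)=|u|^q/q$, and $f'$ is the real differential of $f$.
\item $\langle u,v\rangle=\Re\int_{\R^3}u\bar v$, and $\|\cdot\|_r$ is the norm of $L^r(\R^3)$.
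\item $c,C$ are positive constants that do not depend on $\eps$, which is always small.
\end{enumerate}

\section{Problem Setting and Auxiliary Estimates}

In terms of $u(x)=v(\eps x)$, problem \eqref{problem} reads
\begin{equation}\label{resc}
Hu=f(u),\qquad H=\big(\tfrac1i\nabla-\eps A\big)^2+1 .
\end{equation}
Solutions are the critical points of $J(u)=\frac12\|u\|^2-\int F(u)$ on the real Hilbert space $\mathcal H$ with norm $\|u\|^2=\langle Hu,u\rangle$. By the diamagnetic inequality, $\mathcal H$ embeds in $L^r$ for $2\le r\le6$, uniformly in $\eps$. The operator $H$ commutes with the magnetic translations
$$
T_zu(x)=e^{\frac{i\eps}2z\wedge x}u(x-z),\qquad T_yT_z=e^{\frac{i\eps}2y\wedge z}\,T_{y+z}.
$$
On functions of $|x'|$ and $x_3$ it acts as
$$
\cL=-\Delta+U,\qquad U(x)=P(\eps x),\qquad P(X)=1+|X'|^2/4 .
$$

We use two known results. First, for $\eps=0$ the nontrivial solutions have energy at least $c_0=J(Q)$, where $Q$ is the positive radial solution, and equality holds only for $e^{i\theta}Q(\cdot-y)$. The kernel of $J''(Q)$ is spanned by $iQ$ and the $\partial_lQ$ (see \cite{kwong,wein,ss}). Second, for small $\eps>0$ the ground state of \eqref{resc} is unique up to phases and magnetic translations, and it has a representative $w=w_\eps>0$ depending only on $|x'|$ and $|x_3|$ \cite[Theorems 1 and 2]{bnv}.

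Set $c_\eps=J(w)$. Testing with $Q$ gives $c_\eps\to c_0$. Thus $(w_\eps)$ is an even minimizing family for the problem with $\eps=0$, and $w_\eps\to Q$ in $H^1$ by \cite{lions}. Since $-\Delta w+w\le w^p$, the functions $w_\eps$ are uniformly bounded and tend to zero at infinity uniformly.

The next definition combines the pointwise and the energetic notions of concentration of \cite{ss}.

\begin{definition}
Distinct points $Z_1,\dots,Z_k\in\R^3$ form a \emph{spike configuration} if, along some sequence $\eps\to0$, there are solutions $u_\eps$ of \eqref{resc} and points $x_{j,\eps}$ with
$$
\eps x_{j,\eps}\to Z_j,\qquad \liminf|u_\eps(x_{j,\eps})|>0,\qquad J(u_\eps)\to kc_0 .
$$
\end{definition}

Thus the solutions of \eqref{problem} peak at each $Z_j$ and have the energy of $k$ ground states. The notion is invariant under translations and under rotations about the vertical axis.

\subsection{The action function}
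Let $S(0)=0$ and, for $X\ne0$,
\begin{equation}\label{defS}
S(X)=\min_{\tau>0}L(X,\tau),\qquad L(X,\tau)=\tau+\frac{|X'|^2}{4\tanh\tau}+\frac{X_3^2}{4\tau}.
\end{equation}
The minimum point $\tau=\tau(X)$ is determined by the first of the relations
\begin{equation}\label{gradS}
\frac{|X'|^2}{4\sinh^2\tau}+\frac{X_3^2}{4\tau^2}=1,\qquad
\nabla S=\Big(\frac{X'}{2\tanh\tau},\frac{X_3}{2\tau}\Big),\qquad |\nabla S|^2=P,
\end{equation}
and the other two follow from it. Hence $S$ is smooth off the origin and strictly increasing in $|X'|$ and $|X_3|$, and
$$
\max\{|X|,\tau(X)\}\le S(X)\le|X|\sqrt{P(X)}.
$$
Moreover $S(X)=|X|$ for vertical $X$ and $S(X)=\sigma(|X|)$ for horizontal $X$.

\begin{lemma}\label{action}
The function $S$ has the following properties.
\begin{itemize}
\item[(i)] $S$ is convex, and its Hessian is positive definite where $X'\neq0$.
\item[(ii)] For $X\neq0$ we have $S(X)\le4S(X/2)-3\tau(X/2)$, $\ \tau(X/2)<\tau(X)\le2\tau(X/2)$ and $\sinh\tau(X)\ge|X|/2$.
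\item[(iii)] $\sigma(d)/\sigma(d/2)$ increases strictly from $2$ to $4$. In particular $d_p$ is well defined.
\item[(iv)] If $\gamma>2$ and $\gamma\ne4$, there is $\eta>0$ such that every $X$ satisfies
$$
\gamma S(X/2)\ge(1+\eta)S(X)\qquad\text{or}\qquad P(X)-\tfrac{\gamma^2}4P(X/2)\ge\eta .
$$
\end{itemize}
\end{lemma}

\begin{proof}
Since $\tanh''<0$, the function $L$ is jointly convex, with positive definite Hessian where $X'\ne0$. Minimizing in $\tau$ preserves both properties, whence (i). The first claim in (ii) is the inequality $S(X)\le L(X,\tau(X/2))$, and the others follow from \eqref{gradS}.

Put $h(r)=2\sqrt{(1+r^2)/(1+r^2/4)}$, which increases strictly from $2$ to $4$. The derivatives of $\sigma(d)$ and $\sigma(d/2)$ have ratio $h(d/2)$, and this gives (iii).

For $\gamma>4$, (iv) follows from (ii). For $\gamma<4$ let $h(r_0)=\gamma$ and take $\delta>0$ small. If $|X'|/2\ge r_0+\delta$, the second alternative holds. Otherwise let $\tau=\tau(X/2)$ and
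$$
\xi(r)=\Big(\frac{X'\sinh r}{2\sinh\tau},\frac{X_3r}{2\tau}\Big),\qquad 0\le r\le\tau .
$$
By \eqref{gradS}, $\dot\xi=2\nabla S(\xi)$. Integrating $\nabla S$ along $\xi$ and along $2\xi$ we get
$$
S(X/2)=\int_0^\tau2P(\xi)\,dr,\qquad S(X)\le\int_0^\tau2P(\xi)\,h(|\xi'|)\,dr .
$$
Here $1\le P(\xi)\le C$ and $|\xi'|\le r_0+\delta$, while $|\xi'|\le(r_0+\delta)/2$ on $[0,\tau/2]$. For $\delta$ small it follows that $S(X)\le(\gamma-c)S(X/2)$.
\end{proof}

\subsection{The tail of the ground state}
Write $s(x)=S(\eps x)/\eps$ and $t(x)=\tau(\eps x)/\eps$. By Mehler's formula, the fundamental solution of $\cL$ with pole at the origin is
\begin{equation}\label{mehler}
g(x)=\frac{\sqrt\eps}{(4\pi)^{3/2}}\int_0^\infty\frac{e^{-L(\eps x,\tau)/\eps}}{\sqrt\tau\,\sinh\tau}\,d\tau\ \le\ \frac{e^{-|x|}}{4\pi|x|}.
\end{equation}
For $\delta>0$, the function $g_\delta=g-g^{1+\delta}$ satisfies
\begin{equation}\label{barrier}
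cg\le g_\delta\le g,\qquad \cL g_\delta\ge\delta g^{1+\delta}\qquad\text{for }|x|\ge1 .
\end{equation}
For fixed $\eps$, the comparison of $w$ with $g$ is contained in \cite[Theorem 3]{bnv}. We need it uniformly in $\eps$.

\begin{lemma}\label{tail}
Fix $\eta,\alpha>0$. The following hold for small $\eps$.
\begin{itemize}
\item[(i)] For $|x|\ge1$ we have $ce^{-s-\eta t}\le g\le Ce^{-s}$ and $cg\le w\le Cg$. In particular $g\ge ce^{-(1+\eta)s}$ there. Moreover $|\nabla w|\le C\sqrt U\,w$ on $\R^3$.
\item[(ii)] $g(x)=\eps\,(a(\eps x)+o(1))\,e^{-s(x)}$ as $\eps\to0$, locally uniformly in $\eps x\neq0$, with $a$ continuous and positive.
\item[(iii)] Let $\eps\to0$ and $\eps x_\eps\to X\ne0$. If $cg\le\psi_\eps\le Cg$ and $\cL\psi_\eps=o(g)$ for $|x-x_\eps|\le c/\eps$, then $\nabla\log\psi_\eps(x_\eps)\to-\nabla S(X)$. This applies to $\psi_\eps=w$.
\item[(iv)] For all $z$,
$$
\int_{\R^3}\big(w(x)w(x-z)\big)^{\alpha/2}dx\le C(1+|z|)^6e^{-\alpha s(z/2)}.
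$$
Inserting a polynomial weight in $x$ changes only the power $6$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $|\nabla s|^2=U$ and $\Delta s\geq0$, we have $\cL e^{-bs}\ge(1-b^2)e^{-bs}$ off the origin for $0<b\le1$. The maximum principle gives $g\le Ce^{-s}$. It also gives $w\le Ce^{-bs}$ for each $b<1$, because $w^{p-1}\le1-b^2$ outside a fixed ball. Restricting \eqref{mehler} to $[\tau(\eps x),\tau(\eps x)+\eps]$ we get $g\ge c(1+t)^{-3/2}e^{-s-\eps t}$, hence the lower bound on $g$. Therefore $w^p\le Cg^{1+\delta}$ for a small $\delta$, and \eqref{barrier} yields $w\le Cg$. From $\cL w\ge0$ we get $w\ge cg$. The gradient bound follows from the Harnack inequality and interior estimates on balls of radius $U^{-1/2}$.

(ii) is Laplace's method applied to \eqref{mehler}.

(iii) By (ii) and elliptic estimates, a subsequence of $\psi_\eps(x_\eps+y)/g(x_\eps)$ converges in $C^1_{\rm loc}$ to $e^{-\nabla S(X)\cdot y}\psi(y)$, where $c\le\psi\le C$ and $\Delta\psi=2\nabla S(X)\cdot\nabla\psi$. The Fourier transform of $\psi$ is supported at the origin, so $\psi$ is constant.

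(iv) We have $w\le Ce^{-s}$ and, by convexity, $s(x)+s(x-z)\ge\max\{2s(z/2),|x|\}$. It remains to integrate and to use $s(z/2)\le C(1+|z|)^2$.
\end{proof}

\subsection{The two interactions}
Given $z_j\in\R^3$ and $\theta_j\in\R$, we set
$$
\Gamma_j=e^{i\theta_j}T_{z_j},\qquad u_j=\Gamma_jw,\qquad w_j=|u_j|,\qquad
\vartheta_{jl}=\theta_j-\theta_l+\tfrac\eps2\,z_j\wedge z_l .
$$
The tunnelling amplitude is
$$
\Psi(z)=\int_{\R^3}w^p\,\overline{T_zw}\,dx=\int_{\R^3}w^p(x)\,(T_xw)(z)\,dx .
$$
By the symmetries of $w$ it is real and depends only on $|z'|$ and $|z_3|$. The composition rule for $T_z$ gives
\begin{equation}\label{hop}
\langle f(u_l),u_j\rangle=\Psi(z_l-z_j)\cos\vartheta_{jl}.
\end{equation}
From now on we fix $\gamma\in(q,2p)$ with $\gamma\ne4$, and we put
$$
m=\min\{q,4\},\qquad\mu=\min\{2p,4\},\qquad\rho(z)=(1+|z|)^6e^{-ms(z/2)} .
$$
A sequence of pairs $(\eps,z)$ with $|z|\to\infty$ is said to be in the \emph{tunnelling regime} in either of two cases:
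\begin{itemize}
\item $p\ge3$, and $\eps$ is small but need not tend to zero;
\item $p<3$, $\eps\to0$ and $\limsup s(z)/s(z/2)<q$.
\end{itemize}

The integral defining $\Psi$ oscillates, and bounding its integrand in modulus gives the wrong exponent. We use instead an equation satisfied by $\Psi$.

\begin{lemma}\label{tunnel}
There is $M_0$ such that, for small $\eps$ and $|z|\ge M_0$,
\begin{equation}\label{Psib}
cg(z)-e^{-\gamma s(z/2)}\le\Psi(z)\le Cg(z)+e^{-\gamma s(z/2)} .
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] In the tunnelling regime, $\rho=o(g)$ and $cg\le\Psi\le Cg$.
\item[(ii)] If $\eps\to0$ and $\eps z\to Z\ne0$, then
$$
|\Psi(z)|+|\nabla\Psi(z)|\le e^{-(\min\{S(Z),\gamma S(Z/2)\}+o(1))/\eps}.
$$
If also $S(Z)\le qS(Z/2)$, then $\eps\log\Psi(z)\to-S(Z)$ and $\nabla\log\Psi(z)\to-\nabla S(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply $H$ in the variable $z$ to the second formula for $\Psi$. By axial symmetry,
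$$
\cL\Psi=\Theta,\qquad\Theta(z)=\int w^p(x)\,(T_xw^p)(z)\,dx .
$$
Write $e_\gamma(z)=e^{-\gamma s(z/2)}$. By Lemma~\ref{tail}(iv), $\Theta=o(e_\gamma)$ as $|z|\to\infty$, uniformly in $\eps$. By convexity,
$$
\cL e_\gamma\ge\big(U(z)-\tfrac{\gamma^2}4U(z/2)\big)e_\gamma .
$$
Where the second alternative of Lemma~\ref{action}(iv) holds, this is at least $\eta e_\gamma$. Where the first one holds, $Ue_\gamma=o(g^{1+\delta})$ as $|z|\to\infty$, provided $\delta$ is small. By \eqref{barrier} there is then $M_0$ with
$$
\cL(g_\delta+e_\gamma)\ge\eta e_\gamma\qquad\text{for }|z|\ge M_0 .
$$

For $M>M_0$ split $\Psi=\Psi_1+\Psi_2$, where $\Psi_1,\Psi_2$ vanish at infinity and $\cL\Psi_1=\Theta\mathbf 1_{\{|z|\le M\}}$. The maximum principle gives first $|\Psi_2|\le\sup_{|z|>M}|\Theta|$, and then $|\Psi_2|\le\kappa_M(g+e_\gamma)$ for $|z|\ge M_0$, with $\kappa_M\to0$ as $M\to\infty$.

As $\eps\to0$, $\Theta\to Q^p*Q^p>0$ locally uniformly. So for $\eps$ small, depending on $M$, we have $\cL\Psi_1\ge c\mathbf 1_{\{|z|\le1\}}$. Hence $cg\le\Psi_1\le C_Mg$ for $|z|\ge1$, with $c$ independent of $M$. Fixing $M$ large we obtain \eqref{Psib}.

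(i) Since $e_\gamma\le\rho$, it is enough to show $\rho=o(g)$. For $p<3$ this follows from $g\ge ce^{-(1+\eta)s}$. For $p\ge3$, Lemmas~\ref{action}(ii) and~\ref{tail}(i) give
$$
g(z)\ge ce^{-s(z)-t(z)/2}\ge ce^{-4s(z/2)+2t(z/2)} .
$$
If $\eps\le1/4$, then $t(z/2)\ge\eps^{-1}\arsinh(\eps|z|/4)\ge4\arsinh(|z|/16)$. Thus $\rho\le C|z|^{-2}g$.

(ii) follows from \eqref{Psib}, interior estimates for $\cL\Psi=\Theta$, and Lemma~\ref{tail}(ii),(iii).
\end{proof}

We turn to the nonlinear interaction. Let $p<3$ and $\kappa=\frac12\min\{p-1,3-p\}$. For $a,b\in\C\setminus\{0\}$ define
\begin{align*}
G_0(a,b)&=|ab|^{q/2}\min\{|a/b|,|b/a|\}^{\kappa},\\
G_1(a,b)&=F(a+b)-F(a)-F(b)-\Re f(a)\bar b-\Re f(b)\bar a,\\
G_2(a,b)&=\big(f(a+b)-f(a)-f(b)-f'(a)b\big)\bar a .
\end{align*}

\begin{lemma}\label{average}
Let $p<3$, $\eps\to0$ and $\eps(z_2-z_1)\to Z$ with $Z'\ne0$. Put $I=\int G_0(u_1,u_2)$. Then $\eps\log I\to-qS(Z/2)$, and there are $\kappa_1,\kappa_2>0$, depending only on $p$, such that
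$$
\int_{\R^3}G_n(u_1,u_2)=(\kappa_n+o(1))\,I,\qquad n=1,2 .
$$
For each $\delta>0$, the integral of $(w_1w_2)^{q/2}$ over $\{|x-\frac12(z_1+z_2)|\ge\delta/\eps\}$ is $O(e^{-c/\eps})I$, even with a weight polynomial in $|x-z_1|$.
\end{lemma}

\begin{proof}
Let $A_+\ge A_-$ be the numbers $|a|,|b|$. Taylor's formula gives
$$
|G_1|+|G_2|\le C(A_+^{p-1}A_-^2+A_+A_-^p)\le CG_0 .
$$
So the integrals $[G_n]=\int_\R\int_0^{2\pi}G_n(e^\lambda,e^{-\lambda+i\theta})\,d\theta\,d\lambda$ converge. We claim that they are positive. The terms $f(a)\bar b$, $f(b)\bar a$ and $f'(a)b$ have zero mean in $\theta$. For $G_1$, Jensen's inequality shows that the mean of $|a+b|^q$ is at least $(|a|^2+|b|^2)^{q/2}>|a|^q+|b|^q$. For $G_2$, the mean of $f$ on a circle centred at $a>0$ is real by symmetry. It exceeds $f(a)$, because $\Delta\Re f(\zeta)=(p^2-1)|\zeta|^{p-3}\Re\zeta$ has positive integral on every disc centred at $a$, as one sees by reflecting in the imaginary axis. We set $\kappa_n=[G_n]/[G_0]$.

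Write $z=z_2-z_1$, $x=\frac12(z_1+z_2)+y$, and
$$
\omega=(w_1w_2)^{q/2},\qquad\lambda=\tfrac12\log(w_1/w_2),\qquad\theta=\arg(u_2/u_1).
$$
Then $G_n(u_1,u_2)=\omega\,G_n(e^\lambda,e^{-\lambda+i\theta})$. By Lemma~\ref{action}(i),
$$
s(z/2+y)+s(z/2-y)-2s(z/2)\ge c\min\{\eps|y|^2,|y|\}.
$$
So the region $|y|\ge\delta/\eps$ contributes $O(e^{-qs(z/2)-c/\eps})$.

Put $\omega_0=\eps^qe^{-qs(z/2)}$ and $\xi=\nabla S(\eps z/2)$. For $|y|\le\delta/\eps$ with $\delta$ small, Lemma~\ref{tail}(i),(ii) gives
$$
c\,\omega_0e^{-C\eps|y|^2}\le\omega\le C\omega_0e^{-c\eps|y|^2},\qquad\lambda=-\xi\cdot y+O(1+\eps^2|y|^3).
$$
In $G_0=\omega e^{-2\kappa|\lambda|}$ the cubic error is absorbed by the Gaussian. Hence $I$ is comparable to $\omega_0/\eps$. Moreover, the complement of the slab $\{|\xi\cdot y|\le\ell,\ |y|\le\ell/\sqrt\eps\}$ contributes a fraction of $I$ that tends to zero as $\ell\to\infty$.

In the slab, $\nabla\log\omega\to0$ and $\nabla\lambda+\xi\to0$ uniformly, by Lemma~\ref{tail}(iii). The phase $\theta$ is affine, and its gradient $A(\eps z)\to A(Z)\ne0$ is orthogonal to $\xi$. Tile the slab by boxes that have full length along $\xi$, one period of $\theta$ along $A(\eps z)$, and unit length in the third direction. On each box $\omega$ is constant up to a factor $1+o(1)$, and $\lambda=\lambda_0-\xi\cdot y+o(1)$ with $|\lambda_0|\le C$ independently of $\ell$. So the ratio of the integrals of $G_n$ and $G_0$ over a box tends to $\kappa_n$, uniformly among the boxes, as $\eps\to0$ and then $\ell\to\infty$. Summing over the boxes ends the proof.
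\end{proof}

\subsection{Sums of spikes}
Fix $k\geq2$, and let $W=\sum_{j=1}^ku_j$ and $\cE=f(W)-\sum_jf(u_j)=-J'(W)$. At a given point let $w_+\ge w_-$ be the two largest among the $w_j$. Then $|\cE|\le Cw_+^{p-1}w_-\le C(w_+w_-)^{\mu/4}$, so that
\begin{equation}\label{err}
\|\cE\|_2^2\le C\sum_{j<l}(1+|z_l-z_j|)^6e^{-\mu s((z_l-z_j)/2)} .
\end{equation}
We shall also use the elementary inequality
\begin{equation}\label{elem}
w_+^{p-1}w_-^2+w_+w_-^p\le C(w_+w_-)^{m/2}.
\end{equation}

Fix a nonzero radial function $0\le\chi\in C_c^\infty(\R^3)$, and put $\zeta_0=i\chi$ and $\zeta_n=x_n\chi$ for $n=1,2,3$. The pairing of these four functions with $iQ,\partial_1Q,\partial_2Q,\partial_3Q$ is an invertible diagonal matrix. Let $N$ be the real span of the $\Gamma_j\zeta_n$, and $N^\perp\subset\mathcal H$ its orthogonal for $\langle\cdot,\cdot\rangle$.

\begin{lemma}\label{reduce}
There are $M,\delta>0$ with the following property. If $\eps$ is small and $|z_j-z_l|>M$ for $j\ne l$, there is a unique $\phi\in N^\perp$ with $\|\phi\|\le\delta$ and $J'(W+\phi)\in N$. It satisfies $\|\phi\|\le C\|\cE\|_2$. The function $\Phi=J(W+\phi)$ of the parameters $(z_j,\theta_j)$ is $C^1$, and at its critical points $W+\phi$ solves \eqref{resc}. Moreover
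\begin{equation}\label{energy}
\Phi=kc_\eps-\sum_{j<l}\Big(\Psi(z_l-z_j)\cos\vartheta_{jl}+O\big(\rho(z_l-z_j)\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The symmetric form $J''(W)$ is uniformly invertible on $N^\perp$. If not, there are sequences $\eps\to0$, $|z_j-z_l|\to\infty$ and $\psi\in N^\perp$ with $\|\psi\|=1$ and $J''(W)\psi\in N+o(1)$. A subsequence of $\Gamma_j^{-1}\psi$ converges in $L^2_{\rm loc}$ to some $\psi_j\in H^1$, which is orthogonal to the $\zeta_n$ and such that $J''(Q)\psi_j$ is a combination of the $\zeta_n$. Testing with the kernel of $J''(Q)$ shows that this combination vanishes. Orthogonality then gives $\psi_j=0$. Hence $\int|W|^{p-1}|\psi|^2\to0$, and so $\|\psi\|\to0$, a contradiction.

Since $J''$ is uniformly continuous on bounded sets, uniformly in $\eps$, the contraction principle gives $\phi$ and its bound. The implicit function theorem gives the $C^1$ dependence.

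Let $\partial$ range over the $4k$ derivatives at $r=0$ along $\Gamma_je^{ir}$ and $\Gamma_jT_{re}$, with $e$ a coordinate vector. Differentiating the constraint gives $\langle\Gamma_l\zeta_n,\partial\phi\rangle=O(\|\phi\|)$. So the matrix $\langle\Gamma_l\zeta_n,\partial(W+\phi)\rangle$ is close to a fixed invertible one. If all $\partial\Phi$ vanish, the element $J'(W+\phi)$ of $N$ is therefore zero.

Finally $\Phi=J(W)+O(\|\cE\|_2^2)$, and by \eqref{hop}
\begin{equation}\label{JW}
J(W)=kc_\eps-\sum_{j<l}\Psi(z_l-z_j)\cos\vartheta_{jl}-\int\Big(F(W)-\sum_jF(u_j)-\sum_{j\ne l}\Re f(u_l)\bar u_j\Big).
\end{equation}
The integrand is at most a constant times the left side of \eqref{elem} in modulus. Now \eqref{energy} follows from Lemma~\ref{tail}(iv), \eqref{err} and $\mu\ge m$.
\end{proof}

\begin{lemma}\label{split}
Let $\eps\to0$ and let $u$ solve \eqref{resc} with $\limsup J(u)\le kc_0$. Suppose that $|u(x_j)|\ge c$ at $k$ points whose mutual distances diverge. Then, along a subsequence, $u=W+\phi$ as in Lemma~\ref{reduce}, with $z_j=x_j+O(1)$. If $k=2$, $u$ is odd and $x_2=-x_1$, then $W$ can be taken odd.
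\end{lemma}

\begin{proof}
For solutions, $J(u)=(\frac12-\frac1q)\|u\|^2=(\frac12-\frac1q)\|u\|_q^q$. By elliptic estimates, $T_{-x_j}u$ converges locally uniformly to a nontrivial $H^1$ solution for $\eps=0$. Each of these $k$ limits has energy at least $c_0$. So they are all of the form $e^{i\theta}Q(\cdot-y)$, and they exhaust the $L^q$ norm of $u$. Thus $\|u-W\|_q\to0$ for suitable parameters, and $H(u-W)=f(u)-\sum f(u_j)$ gives $\|u-W\|\to0$.

By the inverse function theorem, we can replace each $\Gamma_j$ by $\Gamma_je^{i\theta}T_y$, with $(\theta,y)\to0$, so that $u-W\in N^\perp$. This choice is locally unique, so it preserves oddness. The uniqueness in Lemma~\ref{reduce} gives $u-W=\phi$.
\end{proof}

\section{The Main Result}

Recall that $d_p$ is given by \eqref{dp} if $p<3$, and that $d_p=\infty$ if $p\ge3$.

\begin{theorem}\label{main}
Let $1<p<5$.
\begin{itemize}
\item[(i)] Two points $Z_1,Z_2$ form a spike configuration if and only if $p<3$, $Z_2-Z_1$ is horizontal and $|Z_2-Z_1|=d_p$.
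\item[(ii)] For $k\ge3$, the vertices of a horizontal regular $k$-gon form a spike configuration if and only if its side is at most $d_p$.
\item[(iii)] If $p\ge3$, three points form a spike configuration if and only if they are the vertices of a horizontal equilateral triangle.
\end{itemize}
\end{theorem}

\begin{proof}
The proof has four steps. The first two give the necessary conditions and the last two construct the solutions.

\smallskip\noindent\textbf{Step I.} Let $Z_1,\dots,Z_k$ be any spike configuration with $k\geq 2$. Put
$$
Z_{jl}=Z_l-Z_j,\qquad D=\min_{j\ne l}\min\{S(Z_{jl}),\,qS(Z_{jl}/2)\}.
$$
Call a pair \emph{linear} if $S(Z_{jl})=D$ and \emph{nonlinear} if $qS(Z_{jl}/2)=D$; it may be both or neither. A nonlinear pair has $S(Z_{jl})\ge qS(Z_{jl}/2)$, which forces $Z_{jl}'\ne0$ and, by Lemma~\ref{action}(ii), $p<3$.

We claim that there are real numbers $\alpha_{jl}=\alpha_{lj}$, $\beta_{jl}=-\beta_{lj}$ and $\nu_{jl}=\nu_{lj}\ge0$, not all zero, such that for every $j$
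\begin{equation}\label{balance}
\sum_{l\ne j}\beta_{jl}=0,\qquad
\sum_{l\ne j}\Big(\alpha_{jl}\nabla S(Z_{jl})+\beta_{jl}A(Z_{jl})+\nu_{jl}\nabla S(Z_{jl}/2)\Big)=0 .
\end{equation}
Here $\alpha_{jl}=\beta_{jl}=0$ unless the pair is linear, and $\nu_{jl}=0$ unless it is nonlinear. One may think of $\alpha$ as a tension, of $\beta$ as a current subject to the Lorentz force, and of $\nu$ as an attraction.

By Lemma~\ref{split}, the solutions are $u=W+\phi$ with $\eps z_j\to Z_j$. We call a quantity \emph{negligible} if it is $O(e^{-(D+c)/\eps})$. Every pair satisfies $\mu S(Z_{jl}/2)>D$: for $p<3$ because $\mu>q$, and for $p\ge3$ by Lemma~\ref{action}(ii). So $\|\phi\|^2$ is negligible, by \eqref{err}.

Fix $j$ and a unit vector $e$. Let $Y$ be the derivative at $r=0$ of $\Gamma_je^{ir}w$ or of $\Gamma_jT_{re}w$. Then $Y=\upsilon u_j$, where respectively
$$
\upsilon=i\qquad\text{or}\qquad\upsilon=-e\cdot\nabla\log w(x-z_j)+i\eps A(e)\cdot(x-z_j),
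$$
and $|\upsilon|\le C(1+\eps|x-z_j|)$. By invariance, $HY=f'(u_j)Y$. Testing the equations of $u$ and $u_j$ with $Y$ gives the exact identity
\begin{equation}\label{identity}
\langle f(u)-f(u_j)-f'(u_j)(u-u_j),Y\rangle=0 .
\end{equation}

We first replace $u$ by $W$. The quantity $|f'(a+b)-f'(a)|$ is at most $C\min\{|a|^{p-2}|b|,|b|^{p-1}\}$ if $p\le2$, and at most $C(|a|^{p-2}|b|+|b|^{p-1})$ if $p>2$. Hence, for $0\le r\le1$,
$$
w_j\,|f'(W+r\phi)-f'(u_j)|\le C\sum_{l\ne j}(w_jw_l)^{\mu/4}+Cw_j^{\min\{p-1,1\}}\big(|\phi|+|\phi|^{\max\{p-1,1\}}\big).
$$
Multiply by $|\upsilon||\phi|$ and integrate. By the Cauchy--Schwarz inequality and Lemma~\ref{tail}(iv), the result is negligible. So \eqref{identity} shows that
\begin{equation}\label{two}
\sum_{l\ne j}\langle f(u_l),Y\rangle+\langle\mathcal R,Y\rangle\ \text{ is negligible},\qquad
\mathcal R=\cE-f'(u_j)(W-u_j).
\end{equation}

The terms $\langle f(u_l),Y\rangle$ are obtained by differentiating \eqref{hop}. Since $\Gamma_jT_{re}=e^{i\theta_j+\frac{i\eps r}2z_j\wedge e}\,T_{z_j+re}$, in the two cases they equal
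\begin{equation}\label{lin}
-\Psi\sin\vartheta_{jl}\qquad\text{and}\qquad e\cdot\big(-\cos\vartheta_{jl}\,\nabla\Psi+\eps\Psi\sin\vartheta_{jl}\,A\big),
\end{equation}
with $\Psi$, $\nabla\Psi$ and $A$ evaluated at $z_l-z_j$. By Lemma~\ref{tunnel}(ii) they are negligible unless the pair is linear, and then $-\nabla\Psi=(\nabla S(Z_{jl})+o(1))\Psi$.

Next, expanding $f(W)$ about the largest $u_l$ shows that $w_j|\mathcal R|$ is at most a constant times the left side of \eqref{elem}. If $p\ge3$, it follows that $\langle\mathcal R,Y\rangle$ is negligible. If $p<3$, by Lemmas~\ref{tail}(iv) and~\ref{average} only the balls of radius $\delta/\eps$ about the midpoints of the nonlinear pairs can contribute.

Let $(l,n)$ be such a pair, $X=\frac12(Z_l+Z_n)$, and $Z_o$ any other point of the configuration. Then $S(X-Z_o)>S(X-Z_l)=D/q$. Indeed, otherwise strict convexity on the segment from $Z_l-X$ to $X-Z_o$ would give $qS(Z_{lo}/2)<D$. So, for $\delta$ small, the integral of $w_+^pw_o$ over the ball is negligible, and we may delete $u_o$ there.

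In particular the ball contributes only if $j$ belongs to the pair, say $n=j$. The integrand then becomes $\Re(\bar\upsilon\,G_2(u_j,u_l))$. By Lemma~\ref{tail}(iii), $\upsilon$ is constant on the ball up to $O(\delta)+o(1)$, with real part $0$ or $e\cdot\nabla S(Z_{jl}/2)$ in the two cases. Let $I_{jl}$ be as in Lemma~\ref{average}. Since $\delta$ is arbitrary, the contribution of the ball is respectively
\begin{equation}\label{nonlin}
o(I_{jl})\qquad\text{and}\qquad I_{jl}\big(\kappa_2\,e\cdot\nabla S(Z_{jl}/2)+o(1)\big).
\end{equation}

Let $\Lambda$ be the largest among the numbers $\Psi(z_l-z_j)$ for linear pairs and $\kappa_2I_{jl}$ for nonlinear pairs. Then $\Lambda=e^{-(D+o(1))/\eps}$. For these pairs let $\alpha_{jl}$, $\beta_{jl}$, $\nu_{jl}$ be subsequential limits of $\Psi\cos\vartheta_{jl}/\Lambda$, $\Psi\sin\vartheta_{jl}/\Lambda$, $\kappa_2I_{jl}/\Lambda$. They are not all zero. Dividing \eqref{two} by $\Lambda$ and using \eqref{lin} and \eqref{nonlin}, we obtain \eqref{balance}.

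\smallskip\noindent\textbf{Step II.} We prove that the conditions in (i), (ii) and (iii) are necessary.

For two points, with $Z=Z_{12}$, \eqref{balance} gives $\beta_{12}=0$ and $\alpha_{12}\nabla S(Z)+\nu_{12}\nabla S(Z/2)=0$. So both coefficients are nonzero, and the pair is both linear and nonlinear. Thus $p<3$, $Z'\ne0$ and $S(Z)=qS(Z/2)$. By \eqref{gradS}, the two gradients have direction $(\tau\coth\tau\,Z',Z_3)$, with $\tau=\tau(Z)$ and $\tau=\tau(Z/2)$ respectively. They are parallel, and $\tau\coth\tau$ is strictly increasing, so $Z_3=0$. Hence $|Z|=d_p$.

In a horizontal configuration whose mutual distances all exceed $d_p$, no pair is linear, by Lemma~\ref{action}(iii). Multiplying the second equation of \eqref{balance} by $Z_j$ and summing over $j$, we would get $\sum_{j<l}\nu_{jl}\nabla S(Z_{jl}/2)\cdot Z_{jl}=0$. This is impossible, and necessity in (ii) follows.

Now let $p\ge3$ and $k=3$, so that all $\nu_{jl}$ vanish. With indices modulo $3$, put $E_j=Z_{j+1}-Z_j=(E_j',h_j)$ and $\alpha_j=\alpha_{j,j+1}$. By \eqref{balance}, neither $\beta=\beta_{j,j+1}$ nor
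\begin{equation}\label{Pi}
\Pi=\alpha_j\nabla S(E_j)+\beta A(Z_j+Z_{j+1})
\end{equation}
depends on $j$. If $\beta=0$, then $\Pi\ne0$ and every $\alpha_j\neq0$. So in any case all pairs are linear:
\begin{equation}\label{equal}
S(E_1)=S(E_2)=S(E_3)=D .
\end{equation}
In particular the three points are not collinear. If $\beta=0$, the vectors $\nabla S(E_j)$ are parallel. Since $\{S\le D\}$ is symmetric and strictly convex, this gives $E_j=\pm E_1$, which is absurd. Hence $\beta\ne0$, and after a horizontal translation we may assume $\Pi'=0$.

Multiplying \eqref{Pi} by $A(E_j)$ we find $|Z_j'|=|Z_{j+1}'|=:R$, and $R>0$ because the points are not collinear. Also $E_j'\ne0$, since otherwise \eqref{Pi} would give $Z_j'=0$. Let $\omega_j\in(-\pi,\pi]\setminus\{0\}$ be the angle from $Z_j'$ to $Z_{j+1}'$. Multiplying \eqref{Pi} by $(E_j',0)$ and by $(0,0,1)$ we obtain
$$
\frac{\alpha_j|E_j'|^2}{2\tanh\tau(E_j)}=-\beta R^2\sin\omega_j,\qquad\frac{\alpha_jh_j}{2\tau(E_j)}=\Pi_3 .
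$$

Suppose $\Pi_3\ne0$. Then $|\omega_j|<\pi$, and the three products $\omega_jh_j$ are nonzero and have the same sign. As $\sum h_j=0$, we may assume that $h_1,h_2$ have one sign and $h_3$ the other, so that $|h_3|>|h_1|$. The $\omega_j$ have the same pattern of signs and their sum lies in $2\pi\mathbb Z$, so the sum is zero. Thus $|\omega_3|>|\omega_1|$ and $|E_3'|>|E_1'|$, which contradicts \eqref{equal}.

Therefore $\Pi_3=0$. At most one $\omega_j$ equals $\pi$, so at least two $\alpha_j$ are nonzero. Hence two of the $h_j$ vanish, and then all three do. By \eqref{equal} the triangle is equilateral.

\smallskip\noindent\textbf{Step III.} We construct the polygons. Let $k\ge3$ and
$$
z_j=R\big(\cos\tfrac{2\pi j}k,\sin\tfrac{2\pi j}k,0\big),\qquad\theta_j=0 .
$$
The functional $J$ is invariant under the rotation by $2\pi/k$ about the vertical axis, the reflection $x_3\mapsto-x_3$, and the map $u\mapsto\bar u(x_1,-x_2,x_3)$. By the uniqueness of $\phi$, the function $\Phi$ is invariant under the induced finite group, acting on the parameters with the corresponding relabelling. Near the above curve, the fixed points of this group are exactly the points of the curve. So the critical points of $R\mapsto\Phi(R)$ give solutions of \eqref{resc}.

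Let $z=z_2-z_1$, and assume that $(\eps,z)$ is in the tunnelling regime. A diagonal $\tilde z$ has $\sqrt2|z|\le|\tilde z|\le k|z|$. Hence $\rho(\tilde z)\le C\rho(z)$ and $g(\tilde z)\le Ce^{-\sqrt2s(z)}=o(g(z))$. By Lemma~\ref{tunnel} and \eqref{energy}, $\Psi(z)>0$ and
\begin{equation}\label{osc}
\Phi(R)=kc_\eps-k\Psi(z)\big(\cos\vartheta(R)+o(1)\big),\qquad\vartheta(R)=\tfrac\eps2R^2\sin\tfrac{2\pi}k .
\end{equation}
Note that $k\vartheta(R)$ is the magnetic flux through the polygon.

Define $R_n$ by $\vartheta(R_n)=n\pi$. The function $(-1)^n(\Phi-kc_\eps)$ is negative at $R_n$ and positive at $R_{n\pm1}$. So it has a negative minimum in $(R_{n-1},R_{n+1})$, and we obtain a solution $u^{(n)}$ with
\begin{equation}\label{sign}
(-1)^n\big(J(u^{(n)})-kc_\eps\big)<0 .
\end{equation}

Given $0<d<d_p$, let $\eps\to0$ and choose $n\to\infty$ with $2\eps R_n\sin\frac\pi k\to d$. Then $R_{n\pm1}/R_n\to1$, and we are in the tunnelling regime by Lemma~\ref{action}(iii). Since $\|\phi\|\to0$, the polygon of side $d$ is a spike configuration. If $p<3$, the case $d=d_p$ follows by a diagonal argument. This completes (ii) and (iii).

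\smallskip\noindent\textbf{Step IV.} We obtain the pairs by minimization. Set
$$
c_\eps^{\rm odd}=\inf\Big\{\max_{r>0}J(ru):\ u\in\mathcal H\setminus\{0\},\ u(-x)=-u(x)\Big\}.
$$
For $W=T_{-z/2}w-T_{z/2}w$ we have $\max_rJ(rW)=J(W)+O(\|\cE\|_2^2)$ and $\cos\vartheta_{12}=-1$. Letting $|z|\to\infty$ we get $c_\eps^{\rm odd}\le2c_\eps$.

If this inequality is strict, the infimum is attained. Indeed, Ekeland's principle gives a minimizing Palais--Smale sequence $(u_n)$ of odd functions. By \cite{lions} there are points $y_n$ such that a subsequence of $T_{-y_n}u_n$ converges weakly to a nontrivial solution. If $|y_n|\to\infty$, oddness gives a second such profile at $-y_n$, and then $c_\eps^{\rm odd}\ge2c_\eps$. So $(y_n)$ is bounded, and the weak limit of $(u_n)$ is a nontrivial odd solution of energy $c_\eps^{\rm odd}$.

Let $p<3$, and take $\eps z$ horizontal of fixed length larger than $d_p$. By \eqref{JW},
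$$
J(W)=2c_\eps+\Psi(z)-\int G_1(u_1,u_2).
$$
By Lemma~\ref{tunnel}(ii) and \eqref{err}, both $\Psi(z)$ and $\|\cE\|_2^2$ are exponentially smaller than the quantity $I$ of Lemma~\ref{average}. That lemma gives
\begin{equation}\label{gain}
c_\eps^{\rm odd}\le2c_\eps-e^{-C/\eps}\qquad\text{for small }\eps .
\end{equation}

Now, for any $p$, let $\eps\to0$ and let $u$ be nontrivial odd solutions with $J(u)\le2c_\eps$. Since $\|u\|_2^2\le\|u\|_q^q$, there are points $x_\eps$ with $|u(\pm x_\eps)|\ge\frac12$. We claim that $|x_\eps|\to\infty$.

Otherwise a subsequence converges locally to a nontrivial odd solution $u_0$ for $\eps=0$, with $\|u_0\|_q^q\le2\|Q\|_q^q$. After a change of phase, $\psi=\Re u_0$ is a sign changing solution of $-\Delta\psi+\psi=|u_0|^{p-1}\psi$. Its positive and negative parts vanish on open sets, so they are not optimal in the Sobolev inequality. Therefore
$$
\|Q\|_q^{p-1}\|\psi^\pm\|_q^2<\|\psi^\pm\|_{H^1}^2\le\|u_0\|_{L^q(\{\pm\psi>0\})}^{p-1}\|\psi^\pm\|_q^2 .
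$$
This gives $\|u_0\|_q^q>2\|Q\|_q^q$, and the claim is proved.

By Lemma~\ref{split} and \eqref{energy}, $u$ has two spikes at $\pm z/2$ with $|z|\to\infty$, and
$$
J(u)=2c_\eps+\Psi(z)+O(\rho(z)).
$$
In the tunnelling regime the right side would exceed $2c_\eps$. Thus
\begin{equation}\label{not}
\text{no subsequence of $(\eps,z)$ is in the tunnelling regime.}
\end{equation}

Finally let $p<3$ and let $u$ be the minimizers. By \eqref{gain}, $e^{-C/\eps}\le|\Psi(z)|+C\rho(z)\le Ce^{-|z|/2}$, so $\eps z$ is bounded. It has no subsequence tending to zero, for then $s(z)/s(z/2)\to2<q$, against \eqref{not}. Hence $\eps z\to Z\ne0$ along a subsequence, and $\pm Z/2$ form a spike configuration. By Step II, $Z$ is horizontal and $|Z|=d_p$. Every other such pair is obtained by a rotation and a translation, which completes (i).
\end{proof}

The last two steps also give information when $\eps$ is fixed.

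\begin{corollary}
For all small $\eps>0$, the level $c_\eps^{\rm odd}$ is attained if and only if $p<3$. In that case $c_\eps^{\rm odd}<2c_\eps$, and as $\eps\to0$ the least energy odd solutions of \eqref{problem} concentrate, along subsequences, at the ends of a horizontal segment of length $d_p$. If $p\ge3$, then $c_\eps^{\rm odd}=2c_\eps$, and every nontrivial odd solution has larger energy.
\end{corollary}

\begin{proof}
For $p<3$ this is contained in Step IV. For $p\ge3$, every sequence with $|z|\to\infty$ is in the tunnelling regime. So \eqref{not} excludes nontrivial odd solutions with $J\le2c_\eps$ when $\eps$ is small. A level $c_\eps^{\rm odd}<2c_\eps$ would be attained, hence equality holds.
\end{proof}

\begin{corollary}
Let $3\le p<5$ and $k\ge3$. For every fixed small $\eps>0$, the critical values of $J$ accumulate at $kc_\eps$ from above and from below. In particular \eqref{problem} has infinitely many solutions of bounded energy, no two of which are related by a symmetry of the equation.
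\end{corollary}

\begin{proof}
The estimates behind \eqref{osc} are uniform in $\eps$. So \eqref{osc} holds as $R\to\infty$ with $\eps$ fixed, and Step III gives solutions $u^{(n)}$ for all large $n$. Their energies tend to $kc_\eps$ and satisfy \eqref{sign}, so they take infinitely many values on each side.
\end{proof}

\begin{remark}
In the variables of \eqref{general}, the two spikes of a pair lie at distance $d_p\sqrt V/|B|$, independently of $\hbar$ and $K$. By Lemma~\ref{action}(iii), $d_p$ increases from $0$ to $\infty$ as $p$ runs over $(1,3)$. For $B=0$ the class of spike configurations is invariant under dilations, so no length can be selected.
\end{remark}

\begin{remark}
The balance law \eqref{balance} holds for every $k$ and $p$, but it constrains only the most strongly coupled pairs. We have not classified all configurations with $k\ge4$, or with $k=3$ and $p<3$. We also leave open whether the two corollaries hold for every $\eps>0$.
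\end{remark}

\end{document}
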